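\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sgrad}{\nabla_\Omega}
\newcommand{\slap}{\Delta_\Omega}
\newcommand{\divw}{\sgrad\cdot\mathbf w}
\newcommand{\test}{\mathcal T}

\begin{document}

\title{A short proof of well-posedness for a Stefan problem\\ on an evolving surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alphonse and Elliott that the Stefan problem on an evolving closed hypersurface is well-posed for $L^1$ data. The enthalpy solves a linear heat equation driven by the liquid fraction, and the solution map of this equation is nonexpansive in a time-weighted $L^2$ norm. This gives existence by a fixed point argument that needs no compact embedding. The same linear equation shows that two integrable solutions with equal data differ by an $L^2$ function. The classical duality argument then gives uniqueness and continuous dependence for all integrable weak solutions.
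\end{abstract}

\section{Introduction}
The Stefan problem describes heat conduction in a material that melts and freezes. On a closed hypersurface $\Omega(t)\subset\mathbb R^{n+1}$ carried by a prescribed velocity $\mathbf w$, its enthalpy form is
\begin{equation}\label{eq:pde}
\begin{aligned}
\dot e-\slap u+e\,\divw&=f&&\text{on }\Omega(t),\\
e(0)&=e_0&&\text{on }\Omega_0:=\Omega(0),\\
e&\in\mathcal E(u),
\end{aligned}
\qquad\quad
\mathcal E(r)=\begin{cases}r&r<0,\\ [0,1]&r=0,\\ r+1&r>0.\end{cases}
\end{equation}
Here $u$ is the temperature, $e$ is the enthalpy, the dot is the material derivative, and $\sgrad$, $\slap$ are the gradient and Laplace--Beltrami operator of $\Omega(t)$.

Alphonse and Elliott \cite{AE} carried the weak theory of \cite{Kamin,LSU,Oleinik} over to \eqref{eq:pde}. After developing evolving Banach spaces, they smooth $\mathcal E$ and solve the smoothed problem by the Schauder--Tikhonov theorem. They then prove uniform bounds and a time translation estimate, and reach the limit through compactness theorems and Minty's trick. Theirs is the only proof we know for $L^1$ data on a moving surface, and it is the reference for well-posedness in the recent numerical study \cite{HSV}. For recent approaches on fixed domains, see \cite{EG,PV}.

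Our proof starts from the liquid fraction. Put
\[
P(r)=\min(r^+,1),\qquad U(r)=r-P(r).
\]
Both functions are nondecreasing and $1$-Lipschitz, and $e\in\mathcal E(u)$ means $u=U(e)$. So \eqref{eq:pde} reads
\begin{equation}\label{eq:split}
\dot e-\slap e+e\,\divw=f-\slap\chi,\qquad \chi=P(e).
\end{equation}
One inequality, Lemma~\ref{lem:key}, shows that the map $\chi\mapsto e$ given by the linear equation is nonexpansive in a weighted $L^2$ norm. Since $0\le\chi\le1$, there is a fixed point, and this replaces all the steps listed above. The same inequality gives the estimate needed in the duality argument. The only existence result for a PDE that we quote is the classical one for linear parabolic equations (Theorem~\ref{thm:schauder}), which takes the place of the variational linear theory used in \cite{AE}.

The splitting also settles uniqueness in $L^1$. The proof in \cite[\S3.4]{AE} treats an arbitrary weak solution as the limit of solutions with bounded data. That identification amounts to uniqueness, and \eqref{eq:split} supplies the argument for it.

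Several ingredients have a history. Solving a degenerate equation through linear heat equations is the idea of the scheme of Berger, Brezis and Rogers \cite{BBR}, and Maitre \cite{Maitre} bases a related algorithm on nonexpansive maps. Closest to our fixed point map is the space-time L-scheme of Javed, Mitra and Pop \cite{JMP} on a fixed domain, whose iterates solve heat equations and converge to the weak solution. The $L^2$ estimate with constant one for the heat operator is familiar from duality lemmas for reaction--diffusion systems \cite{CDF}. Korten and Moore \cite{KM} combine the boundedness of $e-u$ with the backward heat equation to prove uniqueness in $\mathbb R^n$ for solutions that are bounded for positive times. The duality argument of \S\ref{sec:dependence} is the classical one \cite{Kamin,Oleinik}, \cite[Chapter V, \S9]{LSU}, which \cite{AE} also follows. Our contribution is to observe that a weight preserves the constant one on a moving surface, and to draw both existence and uniqueness in $L^1$ from the resulting linear lemma.

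We use the notions of solution in \cite{AE}. The assumptions on $\Omega(t)$ and the function spaces are recalled in \S\ref{sec:spaces}. Write $Q=\bigcup_{t\in[0,T]}\Omega(t)\times\{t\}$, $\int_Q=\int_0^T\int_{\Omega(t)}$, and, for data $(f,e_0)$,
\[
\ell(\eta)=\int_Qf\eta+\int_{\Omega_0}e_0\eta(0).
\]

\begin{defn}[Weak solution]\label{def:weak}
Let $f\in L^1(Q)$ and $e_0\in L^1(\Omega_0)$. A pair $(u,e)\in L^1(Q)\times L^1(Q)$ with $e\in\mathcal E(u)$ is a \emph{weak solution} of \eqref{eq:pde} if
\begin{equation}\label{eq:weak}
-\int_Qe\dot\eta-\int_Qu\slap\eta=\ell(\eta)
\end{equation}
whenever $\eta\in W(L^\infty\cap H^2,L^\infty)$, $\slap\eta\in L^\infty(Q)$ and $\eta(T)=0$.
\end{defn}

\begin{defn}[Bounded weak solution]
Let $f$ and $e_0$ be bounded. A weak solution is a \emph{bounded weak solution} if $u\in L^2_{H^1}$, $e\in L^\infty(Q)$, and
\begin{equation}\label{eq:bounded}
-\int_Qe\dot\eta+\int_Q\sgrad u\cdot\sgrad\eta=\ell(\eta)
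\end{equation}
whenever $\eta\in W(H^1,L^2)$ and $\eta(T)=0$.
\end{defn}

We prove all three theorems of \cite[\S1]{AE}. The last is the main one, and our proof of it does not use the first.

\begin{theorem}[Existence of bounded weak solutions]\label{thm:bounded}
Problem \eqref{eq:pde} has a bounded weak solution for all $f\in L^\infty(Q)$ and $e_0\in L^\infty(\Omega_0)$.
\end{theorem}

\begin{theorem}[Continuous dependence of bounded weak solutions]\label{thm:dependence}
Bounded weak solutions $(u^i,e^i)$ with data $(f^i,e_0^i)$, $i=1,2$, satisfy, for almost every $t$,
\begin{equation}\label{eq:contraction}
\norm{e^1(t)-e^2(t)}_{L^1(\Omega(t))}\le\norm{e_0^1-e_0^2}_{L^1(\Omega_0)}+\int_0^t\norm{f^1-f^2}_{L^1(\Omega(\tau))}\,d\tau.
\end{equation}
\end{theorem}

\begin{theorem}[Well-posedness of weak solutions]\label{thm:main}
Problem \eqref{eq:pde} has exactly one weak solution for all $f\in L^1(Q)$ and $e_0\in L^1(\Omega_0)$. Any two weak solutions satisfy \eqref{eq:contraction}, and hence
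\[
\norm{e^1-e^2}_{L^1(Q)}\le T\left(\norm{f^1-f^2}_{L^1(Q)}+\norm{e_0^1-e_0^2}_{L^1(\Omega_0)}\right).
\]
\end{theorem}

\section{Preliminaries}
\subsection{The evolving surface and its function spaces}\label{sec:spaces}
The assumptions are those of \cite[\S2.2]{AE}. Each $\Omega(t)$, $0\le t\le T$, is a compact orientable $C^3$ hypersurface without boundary. The velocity $\mathbf w$ and the unit normal $\nu$ are restrictions of $C^2$ fields on $[0,T]\times\mathbb R^{n+1}$, and the flow of $\mathbf w$ gives $C^3$ diffeomorphisms $\Phi_t\colon\Omega_0\to\Omega(t)$.

The flow is $C^2$ in $(t,x)$, and we use it to identify $Q$ with $[0,T]\times\Omega_0$. The material derivative becomes $\partial_t$, and the metric $g_{ij}$ of $\Omega(t)$ is $C^1$ in $(t,x)$. For $v\in C^1(Q)$ we have the transport formula \cite[\S5]{DE}
\begin{equation}\label{eq:transport}
\frac{d}{dt}\int_{\Omega(t)}v=\int_{\Omega(t)}(\dot v+v\,\divw).
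\end{equation}
The $L^p$, $H^1$ and $H^2$ norms on $\Omega(t)$ are uniformly equivalent to those on $\Omega_0$. We write
\[
L^p_X=L^p(0,T;X(\Omega_0)),\qquad W(X,Y)=\{\eta\in L^2_X:\dot\eta\in L^2_Y\},
\]
and we write $L^p(Q)$ for the space called $L^p_{L^p}$ in \cite{AE}. For $p=\infty$ this means the essentially bounded measurable functions on $Q$.

Let $\test$ be the space of functions on $Q$ that vanish at $t=T$ and are continuous together with one time derivative and two space derivatives. These are admissible in Definition~\ref{def:weak}. Moreover,
\begin{equation}\label{eq:density}
\test\text{ is dense in }\{\eta\in W(H^k,L^2):\eta(T)=0\}\quad\text{for }k=1,2,
\end{equation}
as one sees by extending $\eta$ by zero for $t>T$, translating in time, and mollifying in charts. We call $e\in L^1(Q)$ a \emph{$\test$-solution} if \eqref{eq:weak} holds with $u=U(e)$ for all $\eta\in\test$. Every weak solution is a $\test$-solution.

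For $\varphi,\zeta\in C^1(\Omega_0)$ let $A_t(\varphi,\zeta)=\int_{\Omega(t)}\sgrad\varphi\cdot\sgrad\zeta$. The coefficient matrix $g^{ij}\sqrt{\det g}$ of this form is positive definite and $C^1$. By compactness we can fix $\lambda$ such that, with $A_t'=\partial_tA_t$,
\begin{equation}\label{eq:lambda}
A_t'(\varphi,\varphi)+\lambda A_t(\varphi,\varphi)\ge0\quad\text{for all }t,\varphi,\qquad\quad\lambda\ge1+|\divw|\quad\text{on }Q.
\end{equation}
Set $\rho(t)=\exp(\lambda t)$ and
\[
\norm{v}^2=\int_Q\rho^{-1}|v|^2,\qquad\norm{v}_*^2=\int_Q\rho|v|^2.
\]
These are equivalent Hilbert norms on $L^2(Q)$, dual to each other under the unweighted pairing.

\subsection{Preliminary results}
We quote the existence theorem of linear Schauder theory. See \cite[Chapter IV]{LSU} for the Euclidean theory and \cite[Theorem 2.4]{Huang} for the statement on manifolds, in which we have reversed time.

\begin{theorem}\label{thm:schauder}
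Let $M$ be a closed manifold and $0<\beta<1$. Let $\mathcal A=a^{ij}\partial_i\partial_j+b^i\partial_i$ be uniformly elliptic. Suppose that $\psi$ and the coefficients of $\mathcal A$ in local charts are of class $C^{\beta,\beta/2}$ on $M\times[t_0,t_1]$. Then $-\partial_tv-\mathcal Av=\psi$ has a solution $v\in C^{2+\beta,1+\beta/2}(M\times[t_0,t_1])$ with any prescribed value $v(t_1)\in C^{2+\beta}(M)$.
\end{theorem}

\begin{lem}\label{lem:backward}
Given $a,\psi\in C^1(Q)$ with $a>0$, there is $\eta\in\test$ with $-\dot\eta-a\slap\eta=\psi$. If $0\le\psi\le\alpha(t)$ with $\alpha$ continuous, then $0\le\eta(t)\le\int_t^T\alpha$.
\end{lem}
\begin{proof}
In graph coordinates the equation has $C^1$ coefficients (see the appendix), so Theorem~\ref{thm:schauder} gives $\eta$. The bounds follow from the maximum principle, since $0$ is a subsolution and $\int_t^T\alpha$ is a supersolution.
\end{proof}

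\begin{lem}\label{lem:key}
Every $\eta\in\test$ satisfies $\int_Q\rho\,\dot\eta\,\slap\eta\ge0$. Hence, with $L\eta:=-\dot\eta-\slap\eta$,
\begin{equation}\label{eq:key}
\norm{\dot\eta}_*^2+\norm{\slap\eta}_*^2\le\norm{L\eta}_*^2.
\end{equation}
\end{lem}
\begin{proof}
Let $D(t)=A_t(\eta(t),\eta(t))$. By Green's formula,
\[
D(s)-D(t)=(A_s-A_t)(\eta(s),\eta(s))-\int_{\Omega(t)}(\eta(s)-\eta(t))\,\Delta_{\Omega(t)}(\eta(s)+\eta(t)).
\]
Dividing by $s-t$ and letting $s\to t$ gives $D'=A_t'(\eta,\eta)-2\int_{\Omega(t)}\dot\eta\slap\eta$. So \eqref{eq:lambda} implies $(\rho D)'\ge-2\rho\int_{\Omega(t)}\dot\eta\slap\eta$. As $D(T)=0$, integration gives $2\int_Q\rho\,\dot\eta\slap\eta\ge D(0)\ge0$. For \eqref{eq:key}, expand the square on the right.
\end{proof}

We can now solve the linear equation in \eqref{eq:split}. Its weak form is
\begin{equation}\label{eq:linear}
\int_Qe\,L\eta=\ell(\eta)-\int_Q\chi\slap\eta\qquad\text{for all }\eta\in\test.
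\end{equation}
Thus $e\in L^1(Q)$ is a $\test$-solution exactly when \eqref{eq:linear} holds with $\chi=P(e)$.

\begin{lem}\label{lem:linear}
Fix $f\in L^2(Q)$ and $e_0\in L^2(\Omega_0)$. For each $\chi\in L^2(Q)$, equation \eqref{eq:linear} has exactly one solution $e=S\chi$ in $L^1(Q)$. This solution lies in $L^2(Q)$, and
\begin{equation}\label{eq:nonexpansive}
\norm{S\chi^1-S\chi^2}\le\norm{\chi^1-\chi^2}.
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:backward}, $L\test$ contains $C^1(Q)$. This proves uniqueness in $L^1(Q)$ and shows that $L\test$ is dense in $L^2(Q)$.

Since $\eta(t)=-\int_t^T\dot\eta$, we have $|\ell(\eta)|\le C\norm{\dot\eta}_*$. By \eqref{eq:key}, the right side of \eqref{eq:linear} is at most $(C+\norm\chi)\norm{L\eta}_*$ in modulus. It is therefore a well-defined bounded linear functional of $L\eta$, and the Riesz theorem represents it by some $e\in L^2(Q)$. Finally, again by \eqref{eq:key},
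\[
\int_Q(S\chi^1-S\chi^2)L\eta=-\int_Q(\chi^1-\chi^2)\slap\eta\le\norm{\chi^1-\chi^2}\,\norm{L\eta}_*,
\]
and \eqref{eq:nonexpansive} follows by density.
\end{proof}

\section{Well-posedness}
\subsection{Existence for square integrable data}
\begin{lem}\label{lem:existence}
If $f\in L^2(Q)$ and $e_0\in L^2(\Omega_0)$, there is a $\test$-solution $e\in L^2(Q)$.
\end{lem}
\begin{proof}
The set $K=\{\chi\in L^2(Q):0\le\chi\le1\}$ is closed, bounded and convex. By \eqref{eq:nonexpansive}, $F\chi=P(S\chi)$ is a nonexpansive map of $K$ into itself. If $F\chi=\chi$, then $e=S\chi$ is a $\test$-solution.

A fixed point exists by Browder's theorem \cite{Browder}, whose standard proof we recall. The contraction principle gives $\chi_k\in K$ with $\chi_k=(1-\frac1k)F\chi_k$. A subsequence converges weakly to some $\chi\in K$, and
\[
\norm{\chi_k-F\chi}\le\norm{F\chi_k-F\chi}+C/k\le\norm{\chi_k-\chi}+C/k.
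\]
Squaring and expanding, in the inner product of $\norm\cdot$, we find
\[
\norm{\chi-F\chi}^2+2\langle\chi_k-\chi,\chi-F\chi\rangle\le C'/k.
\]
In the limit, $F\chi=\chi$.
\end{proof}

\subsection{Continuous dependence}\label{sec:dependence}
\begin{lem}\label{lem:comparison}
Let $e^1,e^2$ be $\test$-solutions with integrable data, and suppose that $z=e^1-e^2$ lies in $L^2(Q)$. Then, for almost every $t$,
\begin{equation}\label{eq:comparison}
\int_{\Omega(t)}z^+\le m(t):=\int_{\Omega_0}(e_0^1-e_0^2)^++\int_0^t\int_{\Omega(\tau)}(f^1-f^2)^+.
\end{equation}
Consequently \eqref{eq:contraction} holds.
\end{lem}
\begin{proof}
Fix $\psi=\alpha(t)\xi$, where $0\le\alpha\in C^1([0,T])$ and $\xi\in C^2(Q)$ with $0\le\xi\le1$. Below, $C$ may depend on $z$ and $\psi$ but not on $\epsilon>0$.

Write $U(e^1)-U(e^2)=bz$ with $b$ measurable and $0\le b\le1$. Approximate $b$ almost everywhere by $C^1$ functions with values in $[0,1]$, and add $\epsilon$. Since $z\in L^2(Q)$, dominated convergence provides $a\in C^1(Q)$ with
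\[
a\ge\epsilon,\qquad\norm{(b-a)z}\le C\epsilon.
\]
By Lemma~\ref{lem:backward}, there is $\eta\in\test$ with $-\dot\eta-a\slap\eta=\psi$ and $0\le\eta(t)\le\int_t^T\alpha$. Multiplying this equation by $\rho\slap\eta$ and using Lemma~\ref{lem:key}, we get
\[
\epsilon\norm{\slap\eta}_*^2\le-\int_Q\rho\,\psi\slap\eta=-\int_Q\rho\,\eta\slap\psi\le C.
\]
The bounds on $\eta$ and Fubini's theorem give $\ell^1(\eta)-\ell^2(\eta)\le\int_0^T\alpha m$, where $\ell^i$ corresponds to $(f^i,e_0^i)$. Subtracting the two identities \eqref{eq:weak} now yields
\[
\int_Q\alpha\xi z=\ell^1(\eta)-\ell^2(\eta)+\int_Q(b-a)z\slap\eta\le\int_0^T\alpha m+C\sqrt\epsilon.
\]
Let $\epsilon\to0$, and then let $\xi$ tend almost everywhere to the indicator of $\{z>0\}$. As $\alpha\ge0$ is arbitrary, \eqref{eq:comparison} follows. Exchanging $e^1$ and $e^2$ and adding gives \eqref{eq:contraction}.
\end{proof}

Bounded functions on $Q$ are square integrable, so this proves Theorem~\ref{thm:dependence}.

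\subsection{Well-posedness of weak solutions}
\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Uniqueness.} Let $(u^1,e^1)$ and $(u^2,e^2)$ be weak solutions with the same data. Then $e^1-e^2\in L^1(Q)$ solves \eqref{eq:linear} with $\ell=0$ and the bounded function $\chi=P(e^1)-P(e^2)$. It lies in $L^2(Q)$ by Lemma~\ref{lem:linear}, so it vanishes by Lemma~\ref{lem:comparison}.

\emph{Existence.} Take bounded data $(f_k,e_{0k})$ converging to $(f,e_0)$ in $L^1(Q)\times L^1(\Omega_0)$, and let $e_k\in L^2(Q)$ be given by Lemma~\ref{lem:existence}. Apply Lemma~\ref{lem:comparison} to the pairs $(e_k,0)$ and $(e_k,e_j)$. It shows that $e_k$ is a Cauchy sequence in $L^\infty_{L^1}$. Call the limit $e$. Then $U(e_k)\to u:=U(e)$ in the same space.

Let $\eta$ be a test function as in Definition~\ref{def:weak}. By \eqref{eq:density}, the pair $(U(e_k),e_k)$ satisfies \eqref{eq:weak} for this $\eta$, with data $(f_k,e_{0k})$. We have $\dot\eta\in L^2_{L^\infty}$, so $\eta$ and $\eta(0)$ are bounded, and $\slap\eta$ is bounded by assumption. Every term therefore converges, and $(u,e)$ is a weak solution.

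\emph{Continuous dependence.} By uniqueness, every weak solution is a limit of the kind just constructed. The approximations satisfy \eqref{eq:contraction} by Lemma~\ref{lem:comparison}, and this inequality passes to the limit in $L^\infty_{L^1}$. Integration over $(0,T)$ gives the last assertion.
\end{proof}

\subsection{Existence of bounded weak solutions}
It remains to show that the solution is more regular when the data are bounded. We need the usual energy estimate for the linear equation.

\begin{lem}\label{lem:energy}
In Lemma~\ref{lem:linear}, let $B=\norm{e_0}_{L^2(\Omega_0)}^2+\norm f^2$. If $\chi\in L^2_{H^1}$, then $S\chi\in L^2_{H^1}$ and $\norm{\sgrad S\chi}^2\le B+\norm{\sgrad\chi}^2$.
\end{lem}
\begin{proof}
Let $X$ be the tangential part of a smooth vector field on $[0,T]\times\mathbb R^{n+1}$. Then $\sgrad\cdot X\in C^1(Q)$, so there is $\eta\in\test$ with $L\eta=-\sgrad\cdot X$. Multiply by $2\rho\eta$ and use \eqref{eq:transport} and \eqref{eq:lambda}:
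\[
\norm{\eta(0)}_{L^2(\Omega_0)}^2+\norm\eta_*^2+2\norm{\sgrad\eta}_*^2\le2\int_Q\rho X\cdot\sgrad\eta\le\norm X_*^2+\norm{\sgrad\eta}_*^2.
\]
Hence, by \eqref{eq:linear} and the Cauchy--Schwarz inequality,
\[
-\int_Q(S\chi)\,\sgrad\cdot X=\ell(\eta)+\int_Q\sgrad\chi\cdot\sgrad\eta\le\left(B+\norm{\sgrad\chi}^2\right)^{1/2}\norm X_*.
\]
This bound extends by approximation to all $C^1$ tangential fields $X$. By the Riesz theorem, $S\chi$ has a weak gradient with the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $|f|,|e_0|\le R$, let $(u,e)$ be the weak solution, and put $\chi=P(e)$. Then $e=S\chi\in L^2(Q)$. By \eqref{eq:transport}, the spatially constant functions $\pm R\rho$ are $\test$-solutions with initial values $\pm R$ and sources $\pm R\rho(\lambda+\divw)$. Since $\rho(\lambda+\divw)\ge1$, inequality \eqref{eq:comparison} gives $|e|\le R\rho$.

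For the gradient, set $\chi_0=0$, $\chi_k=P(S\chi_{k-1})$ and $u_k=U(S\chi_{k-1})$. These lie in $L^2_{H^1}$ by Lemma~\ref{lem:energy} and induction. As $U$ and $P$ are nondecreasing and sum to the identity,
\[
|U(r)-U(s)|^2+|P(r)-P(s)|^2\le|r-s|^2,
\]
and likewise $|\sgrad U(v)|^2+|\sgrad P(v)|^2\le|\sgrad v|^2$ for $v\in H^1$. So \eqref{eq:nonexpansive} and Lemma~\ref{lem:energy} give
\begin{align*}
\norm{u_k-u}^2+\norm{\chi_k-\chi}^2&\le\norm{\chi_{k-1}-\chi}^2,\\
\norm{\sgrad u_k}^2+\norm{\sgrad\chi_k}^2&\le B+\norm{\sgrad\chi_{k-1}}^2.
\end{align*}
Both inequalities telescope. The first shows that $u_k\to u$ in $L^2(Q)$. The second gives $\sum_{k=1}^j\norm{\sgrad u_k}^2\le jB$ for all $j$, so $\liminf_k\norm{\sgrad u_k}^2\le B$. Hence $u\in L^2_{H^1}$. Green's formula now turns \eqref{eq:weak} into \eqref{eq:bounded} for $\eta\in\test$, and \eqref{eq:density} extends it to all $\eta\in W(H^1,L^2)$ with $\eta(T)=0$.
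\end{proof}

\appendix
\section{Graph coordinates}
We check that Theorem~\ref{thm:schauder} applies in Lemma~\ref{lem:backward}. If the $C^3$ norms of the maps $\Phi_t$ are bounded uniformly in $t$, one can simply pull back by the flow. The following coordinates avoid this extra assumption.

Fix $s\in[0,T]$ and give $M=\Omega(s)$ a smooth atlas compatible with its $C^3$ structure. Choose a smooth vector field $N$ on $\mathbb R^{n+1}$ transversal to $M$. Then $(x,r)\mapsto x+rN(x)$ gives $C^3$ coordinates on a neighbourhood of $M$, with projection $\pi$ onto $M$. By the implicit function theorem, for $t$ near $s$ the surface $\Omega(t)$ is parametrised by $\Psi(t,x)=x+r(t,x)N(x)$ with $r\in C^2$. The identity $\nu\cdot\partial_i\Psi=0$, with $\nu$ evaluated at $(t,\Psi)$, reads
\[
\partial_ir=-\frac{\nu\cdot(\partial_ix+r\,\partial_iN)}{\nu\cdot N}.
\]
So $\partial_ir$ is also $C^2$ in $(t,x)$, as is the metric $\partial_i\Psi\cdot\partial_j\Psi$. Thus $\slap$ has $C^1$ coefficients in these coordinates. The material derivative is $\partial_t+V^i\partial_i$, where $V=D\pi(\Psi)\mathbf w(t,\Psi)$ is also $C^1$.

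Divide $[0,T]$ into finitely many intervals on which such coordinates exist, and apply Theorem~\ref{thm:schauder} on each in turn, starting from $\eta(T)=0$. The changes of coordinates at the junctions are $C^3$, so they preserve $C^{2+\beta}$, and the equation shows that $\dot\eta$ is continuous there. Since $\pi\circ\Phi_t$ is $C^2$ in $(t,x)$, the resulting function belongs to $\test$.

\begin{thebibliography}{99}
\bibitem{AE} A.~Alphonse and C.~M. Elliott, A Stefan problem on an evolving surface, \emph{Phil. Trans. R. Soc. A} 373 (2015), 20140279. References in the text are to arXiv:1412.5534.

\bibitem{BBR} A.~E. Berger, H.~Brezis and J.~C.~W. Rogers, A numerical method for solving the problem $u_t-\Delta f(u)=0$, \emph{RAIRO Anal. Num\'er.} 13 (1979), 297--312.

\bibitem{Browder} F.~E. Browder, Fixed-point theorems for noncompact mappings in Hilbert space, \emph{Proc. Natl. Acad. Sci. USA} 53 (1965), 1272--1276.

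\bibitem{CDF} J.~A. Ca\~nizo, L.~Desvillettes and K.~Fellner, Improved duality estimates and applications to reaction-diffusion equations, \emph{Comm. Partial Differential Equations} 39 (2014), 1185--1204.

\bibitem{DE} G.~Dziuk and C.~M. Elliott, Finite element methods for surface PDEs, \emph{Acta Numer.} 22 (2013), 289--396.

\bibitem{EG} R.~Eymard and T.~Gallou\"et, A new convergence proof for approximations of the Stefan problem, arXiv:2206.06855 (2022).

\bibitem{HSV} P.~J. Herbert, T.~Sales and C.~Venkataraman, Finite element approximation of the enthalpy formulation for Stefan problems on evolving surfaces, arXiv:2607.03219 (2026).

\bibitem{Huang} H.~Huang, The Cauchy problem for fully nonlinear parabolic systems on manifolds, arXiv:1506.05030.

\bibitem{JMP} A.~Javed, K.~Mitra and I.~S. Pop, An adaptive, space-time discretized linear iterative scheme for doubly-degenerate parabolic problems, arXiv:2607.05714 (2026).

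\bibitem{Kamin} S.~L. Kamenomostskaja, On Stefan's problem, \emph{Mat. Sb.} 53 (1961), 489--514.

\bibitem{KM} M.~K. Korten and C.~N. Moore, Uniqueness for solutions of the two-phase Stefan problem with signed measures as data, arXiv:0809.3261 (2008).

\bibitem{LSU} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{Maitre} E.~Maitre, Numerical analysis of nonlinear elliptic-parabolic equations, \emph{M2AN Math. Model. Numer. Anal.} 36 (2002), 143--153.

\bibitem{Oleinik} O.~A. Ole\u{\i}nik, A method of solution of the general Stefan problem, \emph{Soviet Math. Dokl.} 1 (1960), 1350--1354.

\bibitem{PV} F.~Paiano and B.~Velichkov, An elliptic regularization approach to the Stefan problem, arXiv:2606.00885 (2026).
\end{thebibliography}

\end{document}
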